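\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\title[Steady states of a wall-heated granular gas]{Existence and clustering of the non-equilibrium steady states of a granular gas between two thermal walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for inelastic hard spheres in a slab, when the only source of energy is a pair of diffusely reflecting walls. We prove that a non-equilibrium steady state (NESS) \emph{exists} for every restitution coefficient, every pair of wall temperatures and every total mass. We also show that in every NESS that is even in the tangential velocity, the temperature is bounded above and below by decaying exponentials of the mass between the point and the walls. As the total mass grows, the pressure therefore stays bounded and the gas gathers in a single \emph{cluster}. The proofs use the constancy of the pressure in place of an entropy inequality.
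\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the non-equilibrium steady states (NESS) of a granular gas heated through the walls of its container. Collisions destroy energy, so such a state carries an energy current and is spatially inhomogeneous even when the walls have equal temperatures. Dense regions cool faster and become denser, and there is no $H$-theorem to stop this process. Our main result is an existence theorem with no smallness assumption, together with bounds that establish the formation of a cluster.

\subsection{The model}

The grains have position $x\in[0,1]$, velocity $v=(v_1,v_2,v_3)\in\R^3$ and a constant restitution coefficient $\alpha\in[0,1)$. Put $\beta:=(1+\alpha)/2$. A collision changes the velocities $v,v_*$ into
\begin{equation}\label{coll}
v'=v-\frac\beta2\,(u-|u|\sigma),\qquad v_*'=v_*+\frac\beta2\,(u-|u|\sigma),\qquad u:=v-v_* .
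\end{equation}
For hard spheres the collision rate is $|u|$ and $\sigma$ is uniformly distributed on $\mathbb S^2$. We write $\av{\cdot}$ for the average over $\sigma$. The steady Boltzmann equation is
\begin{equation}\label{BE}
v_1\partial_xf=Q(f):=Q^+(f)-\nu_ff,
\end{equation}
where, with $f_*=f(x,v_*)$,
\[
\nu_f:=\int|u|f_*\dd v_*,\qquad \int\phi\,Q^+(f)\dd v:=\iint|u|\av{\phi(v')}ff_*\dd v\dd v_* .
\]
For fixed $u$ and $\sigma$ the map $v\mapsto v'$ is a translation, so $Q^+(f)$ is a function. By symmetry,
\begin{equation}\label{weak}
\int\phi\,Q(f)\dd v=\frac12\iint|u|\,\Delta\phi\,ff_*\dd v\dd v_*,\qquad
\Delta\phi:=\av{\phi(v')+\phi(v'_*)}-\phi(v)-\phi(v_*).
\end{equation}
Each collision conserves momentum, while
\begin{equation}\label{diss}
|v'|^2+|v_*'|^2-|v|^2-|v_*|^2=-\frac{1-\alpha^2}{4}\left(|u|^2-|u|\,u\cdot\sigma\right)\le0 .
\end{equation}

The walls re-emit every grain that hits them, at temperatures $T_0,T_1>0$:
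\begin{equation}\label{BC}
\begin{cases}
\displaystyle f(0,v)=M_0(v)\int_{w_1<0}|w_1|f(0,w)\dd w,& v_1>0,\\[3mm]
\displaystyle f(1,v)=M_1(v)\int_{w_1>0}|w_1|f(1,w)\dd w,& v_1<0,
\end{cases}
\qquad M_i(v):=\frac{e^{-|v|^2/2T_i}}{2\pi T_i^2}.
\end{equation}
We use the moments
\[
m_k:=\int|v|^kf\dd v,\quad \rho:=m_0,\quad T:=\frac{m_2}{3\rho},\quad P:=\int v_1^2f\dd v,\quad j:=\int_{v_1>0}v_1f\dd v .
\]
The last four are the \emph{density}, the \emph{temperature}, the \emph{pressure} and the \emph{one-way flux}. In our units the total mass $N:=\int_0^1\rho\dd x$ is the width of the slab in mean free paths.

By a \emph{NESS of mass $N>0$} we mean a nonnegative function
\[
f\in C\big([0,1];L^1((1+|v|)^3\dd v)\big),\qquad f(x,v_1,-v_2,-v_3)=f(x,v_1,v_2,v_3),
\]
of total mass $N$, which satisfies \eqref{BC} and the equation \eqref{BE} integrated between any two values of $x$. The symmetry is that of the walls, and it excludes shear flow. In this class the equation may be tested against any measurable $\phi(v)$ of at most quadratic growth.

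\subsection{Previous results}

Wall heating is a basic problem in the physics of granular gases. Du, Li and Kadanoff \cite{DLK} found that on a line nearly all the grains end up almost at rest, away from the heated wall. In two dimensions, cold clusters were obtained in simulations and from hydrodynamics by Grossman, Zhou and Ben-Naim \cite{GZB}, and in experiments by Kudrolli, Wolpert and Gollub \cite{KWG}. Brey and Cubero \cite{BCu} analysed the gas between two thermal walls by formal kinetic theory.

Most of the rigorous theory of inelastic hard spheres concerns spatially homogeneous gases; see the survey \cite{Vi}. Homogeneous steady states were constructed for a diffusive heat bath in \cite{GPV} and for a particle bath in \cite{BCL}. Haff's law for the cooling in time was proved in \cite{MM}. The inhomogeneous results known to us either have one-dimensional velocities \cite{BP} or are perturbative: near vacuum \cite{Al}, or nearly elastic and nearly homogeneous \cite{Tr,ALT}. We know of no existence theorem for \eqref{BE}, \eqref{BC} with $\alpha<1$ and large mass, and of no proof of clustering for this problem.

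For elastic collisions, the stationary problem in a slab was studied by Maslova \cite{Ma}, and Arkeryd and Nouri \cite{AN} constructed large solutions between diffuse walls. Their proof rests on the entropy dissipation. When $\alpha<1$ the entropy balance acquires a source proportional to the total collision rate, which is one of the quantities to be bounded.

Our starting point is the work of Carlen, Esposito, Lebowitz, Marra and Mouhot \cite{CELMM} on a BGK model with bulk reservoirs, where no entropy is available either. They observe that a one-dimensional NESS has zero momentum and constant pressure. From this, from further moment identities and from the Green's function of the transport operator, they derive pointwise bounds on every NESS, which then feed a fixed point argument. For the BGK equation between thermal walls see \cite{EM}, and for a recent result on the elastic Boltzmann equation with a bulk thermostat see \cite{EP}.

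\subsection{Question studied and conjecture}

Define the \emph{depth} of a point as the mass that screens it from the walls:
\[
d(x):=\min\left\{\int_0^x\rho\dd x',\ \int_x^1\rho\dd x'\right\}.
\]
For $\alpha$ near $1$, Fourier's law at constant pressure formally gives $\partial_y^2\sqrt T=\text{const}\,(1-\alpha^2)\sqrt T$ in the variable $y=\int_0^x\rho$; compare \cite{GZB,BCu}. The temperature should then fall exponentially with the depth and never vanish. For fixed $\alpha<1$, however, it varies on the scale of the mean free path, so the hydrodynamic approximation is not justified. One could imagine that beyond a critical mass part of the gas comes to rest, and that no NESS exists. We formulate the physical prediction as follows.

\medskip
\noindent{\bf Conjecture (Clustering without collapse).} \emph{A NESS exists for every $\alpha\in[0,1)$ and every mass. Its temperature decays exponentially with the depth, and no faster.}

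\subsection{Main results}

We prove this conjecture. We begin with existence.

\begin{theorem}\label{main}
For all $\alpha\in[0,1)$, $T_0,T_1>0$ and $N>0$ there is a NESS $f$ of mass $N$ such that $\sup_x\int e^{\tau|v|^2}f\dd v<\infty$ for some $\tau>0$.
\end{theorem}

The next two theorems hold for every NESS, however it is obtained.

\begin{theorem}\label{bounds}
There is a constant $C$, depending only on $T_0$ and $T_1$, with the following property. In every NESS the pressure $P$ is constant, and for all $x,x'\in[0,1]$,
\begin{gather}
\frac P3\le\rho(x)T(x)\le CP,\label{eos}\\
\rho(x)\le C\exp\left(C\left|\int_{x'}^x\rho\right|\right)\rho(x'),\label{harnack}\\
\frac1Ce^{-Cd(x)}\le T(x)\le\frac{C}{(1-\alpha^2)^2}\,e^{-(1-\alpha^2)d(x)/8}.\label{haff}
\end{gather}
\end{theorem}

\begin{theorem}\label{cluster}
There are $c,C,\gamma>0$, depending only on $\alpha,T_0,T_1$, such that every NESS of mass $N\ge1$ has the following properties. Here $x_*$ is the point of depth $N/2$.

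\smallskip
\noindent{\it (1)} The pressure saturates: $c\le P\le C$.

\smallskip
\noindent{\it (2)} The gas forms one cluster away from the walls: $c\le x_*\le1-c$,
\[
ce^{cN}\le\rho(x_*)\le\max\rho\le Ce^{CN},\qquad
\int_{|x-x_*|>r}\rho\dd x\le C\log\frac2r\quad(0<r\le1).
\]

\noindent{\it (3)} Fast grains are overpopulated: $\int_{|v|\ge c}f(x,v)\dd v\ge c\,\rho(x)T(x)^\gamma$ for all $x$.
\end{theorem}

By {\it (2)}, every weak limit of $\rho/N$ as $N\to\infty$ is a Dirac mass inside the slab. The fraction of fast grains in {\it (3)} would be exponentially small in $1/T$ for a local Maxwellian.

\begin{remark}
We make no claim about uniqueness or stability, nor about the sharpness of the two rates in \eqref{haff}. Hydrodynamics suggests a rate of order $\sqrt{1-\alpha^2}$ as $\alpha\to1$.
\end{remark}

\subsection{Plan of the paper}

In Section~\ref{sec:prelim} we record the conservation laws, some facts about a single collision and an estimate on the Green's function. In Section~\ref{sec:point} we bound the moments of any NESS pointwise. The scheme is that of \cite{CELMM}; the main new steps are Lemmas~\ref{flux} and~\ref{dens}, which show that constant pressure is incompatible with collapse. Section~\ref{sec:fix} contains the fixed point argument, and Section~\ref{sec:cool} the proofs of Theorems~\ref{bounds} and~\ref{cluster}.

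Unless stated otherwise, $c$ and $C$ are positive constants depending at most on $T_0$ and $T_1$.

\section{Preliminaries: properties of NESS and of collisions}\label{sec:prelim}

\subsection{Zero momentum and constant pressure}

\begin{lemma}\label{press}
In a NESS, $\int vf\dd v=0$ for all $x$, and $P$ is a positive constant. Moreover
\begin{equation}\label{nu}
\int|v_1|f\dd v=2j>0,\qquad 4j^2\le\rho P,\qquad \max\{\rho|v|,\,j\}\le\nu_f\le\rho|v|+m_1 .
\end{equation}
\end{lemma}

\begin{proof}
Testing with $1$ and $v_1$ shows that $\int v_1f\dd v$ and $P$ are constant. The first vanishes by \eqref{BC}, and the second is positive because $N>0$. The other components of the momentum vanish by symmetry. The first two claims in \eqref{nu} follow, the second by the Cauchy--Schwarz inequality. Jensen's inequality gives $\nu_f\ge\rho|v|$, and keeping only those $v_*$ with $v_1v_{*1}\le0$ gives $\nu_f\ge j$. The upper bound is the triangle inequality.
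\end{proof}

\subsection{The mass variable}

We use the classical variable $y=\int_0^x\rho\in[0,N]$, as in \cite{AN}, and we divide $f$ by $P$. Keeping the same letters for the new function and its moments, we obtain
\begin{equation}\label{ME}
v_1\partial_yf=\frac{Q(f)}\rho,\qquad\int vf\dd v=0,\qquad\int v_1^2f\dd v=1,
\end{equation}
with the conditions \eqref{BC} at $y=0$ and $y=N$. We call this a \emph{normalized NESS}. Its temperature is unchanged, and the depth is $d(y)=\min\{y,N-y\}$. The original position, pressure and distribution are
\begin{equation}\label{back}
x=\frac1P\int_0^y\frac{\dd y'}{\rho},\qquad P=\int_0^N\frac{\dd y}\rho,\qquad Pf .
\end{equation}
Conversely, these formulas turn a solution of \eqref{ME}, \eqref{BC} on $[0,N]$, with the stated regularity and symmetry, into a NESS of mass $N$. From now on $f$ is normalized, and a prime on a moment denotes $\mathrm d/\mathrm dy$.

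The system \eqref{ME}, without the boundary conditions, is invariant under
\begin{equation}\label{scale}
f(y,v)\mapsto\lambda^5f(y,\lambda v),\qquad\text{which maps}\qquad(\rho,j,m_2)\mapsto(\lambda^2\rho,\lambda j,m_2).
\end{equation}

\begin{lemma}\label{wall}
At both walls, $c\le j\le C$ and $\int|v_1||v|^2f\dd v\le C$.
\end{lemma}

\begin{proof}
The emitted grains contribute at most $1$ to the pressure, so $j\le C$ at the walls. By \eqref{diss} the two walls together receive no more energy than they emit, which gives the last bound. Finally $1=(\int v_1^2f)^2\le2j\int|v_1|^3f\le Cj$.
\end{proof}

\subsection{The outcome of one collision}

For a pair of distinct velocities we write
\[
a:=\min\{|v|,|v_*|\},\qquad b:=\max\{|v|,|v_*|\},\qquad E:=|v|^2+|v_*|^2 .
\]
By \eqref{diss}, $|v'|\le\sqrt E\le\sqrt2\,b$.

\begin{lemma}\label{one}
The following hold uniformly in $\alpha$, and also with $v'_*$ in place of $v'$.

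\smallskip
\noindent{\it (1)} The component $v_1'$ is uniformly distributed on an interval of length $\beta|u|\ge|u|/2$. Moreover $\av{|v_1'|^{-\theta}}\le C_\theta|u|^{-\theta}$ for $0<\theta<1$, and $\av{|v'|^{-\theta}}\le C_\theta|u|^{-\theta}$ for $0<\theta<2$.

\smallskip
\noindent{\it (2)} If $F\ge0$ is nondecreasing, then $\av{F(|v'|^2)}\le\frac3E\int_0^EF(t)\dd t$.

\smallskip
\noindent{\it (3)} There are absolute constants $p\in(1,2)$, $c_0\in(0,1)$ and $\eps_0\in(0,c_0/2)$ such that
\begin{equation}\label{split}
\av{\min\{|v'|/b,1\}^p+\min\{|v_*'|/b,1\}^p}\ge1+c_0\qquad\text{whenever }a\le\eps_0b .
\end{equation}
\end{lemma}

\begin{proof}
The velocity $v'$ is uniform on the sphere of radius $r=\beta|u|/2$ centred at $V=(1-\frac\beta2)v+\frac\beta2v_*$. The projection of this measure on a line is uniform, and a ball of radius $t$ has measure at most $t^2/r^2$. This gives {\it (1)}.

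Likewise $|v'|^2$ is uniform on $[(|V|-r)^2,(|V|+r)^2]\subset[0,E]$. Since $|V|^2\le\frac58E$ and $r^2\le\frac12E$, the left endpoint is at most $\frac58E$. Hence $|v'|^2$ is stochastically dominated by the uniform law on $[\frac58E,E]$, which gives {\it (2)}.

For {\it (3)} we may assume $|v|=b=1$. If $v_*=0$, then $|v'|,|v_*'|\le1$ and $v'+v'_*=v$. Thus $|v'|+|v_*'|\ge1$, with strict inequality unless $\sigma=\pm v$. The left side of \eqref{split} therefore exceeds $1$ when $p=1$ and $v_*=0$. It is continuous in $(p,v,v_*,\beta)$, and $(v,\beta)$ lies in the compact set $\mathbb S^2\times[\frac12,1]$.
\end{proof}

\begin{remark}
Part {\it (2)} is a form of the Povzner inequality of \cite{BGP}. Part {\it (3)} says that a fast grain hitting a slow one increases the sum of the speeds, although energy is lost. It fails for one-dimensional velocities. The cascade generated by such collisions was described by Ben-Naim and Machta \cite{BM} in a homogeneous gas.
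\end{remark}

\subsection{The Green's function}

For an interval $I=[y_1,y_2]$ and a weight $W=W(|v|)$, denote the incoming part of the corresponding moment by
\[
\In_I(W):=\int_{v_1>0}Wf(y_1,v)\dd v+\int_{v_1<0}Wf(y_2,v)\dd v .
\]

\begin{lemma}[From averages to pointwise bounds]\label{green}
Let $f$ solve \eqref{ME} on $I$, and let $W\ge0$ be nondecreasing with $W(2r)\le8W(r)$. Then, with an absolute constant $C$,
\begin{equation}\label{sup}
\sup_I\int Wf\dd v\le2\In_I(W)+C\int_I\int Wf\dd v\dd y .
\end{equation}
Consequently a normalized NESS satisfies, for $k=2,3$,
\begin{equation}\label{local}
m_k(y)\le C\int_{[y-1,y+1]\cap[0,N]}m_k\dd z+C\,\one_{d(y)<1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_v=y_1$ if $v_1>0$ and $y_v=y_2$ if $v_1<0$. Duhamel's formula and $\nu_f\ge\rho|v|$ give
\[
f(y,v)\le f(y_v,v)+\int_I\frac{e^{-|v||y-z|/|v_1|}}{|v_1|}\,\frac{Q^+(f)}{\rho}(z,v)\dd z .
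\]
Since $e^{-t}\le t^{-3/4}$, the kernel is at most $|y-z|^{-3/4}|v_1|^{-1/4}|v|^{-3/4}$. By Lemma~\ref{one}{\it (1)},
\[
|u|\av{W(|v'|)|v_1'|^{-1/4}|v'|^{-3/4}}\le W(2b)\,|u|\av{|v_1'|^{-1/2}}^{1/2}\av{|v'|^{-3/2}}^{1/2}\le CW(b).
\]
As $W(b)\le W(|v|)+W(|v_*|)$, the bounded function $h=\int Wf\dd v$ satisfies
\[
h(y)\le\In_I(W)+C\int_I|y-z|^{-3/4}h(z)\dd z .
\]
For a small absolute $r$, the range $|y-z|<r$ contributes at most $\frac12\sup_Ih$, and the rest at most $C\int_Ih$. This proves \eqref{sup}.

For \eqref{local}, let $y_1$ minimize $m_k$ on $[y-1,y]$ if $y\ge1$, and let $y_1=0$ otherwise. Choose $y_2$ symmetrically, and apply \eqref{sup} and Lemma~\ref{wall}.
\end{proof}

\section{Pointwise bounds on the moments of the NESS}\label{sec:point}

Our aim is to reverse the inequality $4j^2\le\rho$. We first do so at some point of every long interval, and then fill in the gaps.

\subsection{The energy density}

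In \cite{CELMM} the pressure equals $\rho T$. Here it involves only one component of the velocity, and the relation has to be proved.

\begin{lemma}\label{energy}
A normalized NESS satisfies $1\le m_2\le C$. There are $K$ and $\Lambda$, depending only on $T_0$ and $T_1$, such that every $y\in[0,N]$ lies in an interval $[y_1,y_2]\subset[0,N]$ of length at most $2\Lambda$ with
\begin{equation}\label{reg}
\int_{v_1>0}f(y_1,v)\dd v\le Kj(y_1)^2,\qquad\int_{v_1<0}f(y_2,v)\dd v\le Kj(y_2)^2 .
\end{equation}
These two inequalities also hold for $y_1=0$ and $y_2=N$.
\end{lemma}

\begin{proof}
Take first $\phi=|v|$. If $a\le\eps_0b$, then $|u|\ge b/2$, and \eqref{split} gives $\Delta\phi\ge c_0b-a\ge c_0b/2$. Otherwise $|u|\Delta\phi\ge-4b^2$ and $b^2\le ab/\eps_0$. In both cases $|u|\Delta\phi\ge cb^2-Cab$, so that
\[
\frac1\rho\int|v|Q(f)\dd v\ge c_1m_2-C_1\frac{m_1^2}\rho .
\]
Next let $G=\{|v_1|\le\eta|v|\}$. By Lemma~\ref{one}{\it (1)}, $|u|\av{|v'|\one_G(v')}\le8\eta b^2$. With \eqref{nu} this gives
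\[
-\frac1\rho\int_G|v|Q(f)\dd v\ge\int_G|v|^2f\dd v-16\eta\,m_2 .
\]
Splitting $m_1$ between $G$ and its complement, we also have
\[
\frac{m_1^2}{\rho}\le2\int_G|v|^2f\dd v+\frac{8j^2}{\eta^2\rho}.
\]
Fix $\eta=c_1/(64C_1)$ and put $\Phi=\int v_1|v|(1-2C_1\one_G)f\dd v$. The three inequalities yield $\Phi'\ge\frac12c_1m_2-Cj^2/\rho$. Since the pressure is $1$, we have $|\Phi|\le C\sqrt{m_2}$. Hence, with $S=\sup m_2<\infty$,
\begin{equation}\label{avg}
\int_Im_2\dd y\le C\sqrt S+C\int_I\frac{j^2}\rho\dd y\qquad\text{for every interval }I\subset[0,N].
\end{equation}
Now $j^2\le\rho$, so \eqref{local} and \eqref{avg} give $S\le C+C\sqrt S$. Thus $S\le C$. The bound $m_2\ge\int v_1^2f=1$ is clear.

Going back to \eqref{avg}, we find $|I|\le C+C\int_Ij^2/\rho$. For suitable $K$ and $\Lambda$, every interval of length $\Lambda$ therefore contains a point where $\rho\le Kj^2$. By Lemma~\ref{wall} we can enlarge $K$ so that \eqref{reg} holds for $y_1=0$ and $y_2=N$. Given $y$, choose $y_1$ in $[y-\Lambda,y]$ if $y\ge\Lambda$ and $y_1=0$ otherwise, and choose $y_2$ symmetrically.
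\end{proof}

\subsection{Lower bound on the flux}

Slow grains have a very short free path in a much hotter gas, so Duhamel's formula alone does not propagate lower bounds. However, the collisions that remove slow grains produce fast ones. A weight that increases with the speed takes advantage of this.

\begin{lemma}[Propagation of the flux]\label{flux}
If $y_1$ satisfies the first inequality in \eqref{reg}, then for all $y\ge y_1$,
\[
\int_{v_1>0,\ |v|\ge c/j(y_1)}v_1f(y,v)\dd v\ge c\,e^{-C(y-y_1)}j(y_1).
\]
The mirror statement holds to the left of a point $y_2$ satisfying the second inequality.
\end{lemma}

\begin{proof}
We shall use only \eqref{ME} and $m_2\le C$, so by \eqref{scale} we may assume $j(y_1)=1$. Put
\[
\Gamma:=\{v_1\ge\eta|v|,\ |v|\ge\eta\},\qquad J(y):=\int_\Gamma v_1|v|^{1/2}f\dd v .
\]
At $y_1$, the part of $j$ carried outside $\Gamma$ is at most $\eta\int_{v_1>0}(|v|+1)f\le\eta(\sqrt{Km_2}+K)$. Fix $\eta\le1/56$ so that this is at most $1/2$. Then $J(y_1)\ge\sqrt\eta/2$.

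We claim that $J'\ge-CJ$. Let $w=m_1/\rho$ be the mean speed, so that $\nu_f/\rho\le|v|+w$. Separating the speeds above and below $\eta w/16$, we bound the loss term:
\begin{equation}\label{loss}
\frac1\rho\int_\Gamma|v|^{1/2}\nu_ff\dd v\le CJ+\frac14(\eta w)^{1/2}m_1\one_{w\ge16}.
\end{equation}
It remains to treat the points where $w\ge16$. There the set $\Gamma_w:=\{v_1\ge\eta(|v|+w)\}$ is contained in $\Gamma$.

Put $t=\eta(|v|+|v_*|+w)$. If $v_1'\ge t$, then $v'\in\Gamma_w$. The interval on which $v_1'$ is uniform has length $\beta|u|$ and contains $[v_1,v_1+\frac\beta2(|u|-u_1)]$. Therefore
\[
|u|\av{\one_{\Gamma_w}(v')}\ge\frac12(|u|-u_1)-2t-2|v_1| .
\]
Integrate against $ff_*/\rho$. The term $u_1$ drops out, and \eqref{nu} gives
\[
\frac1\rho\int_{\Gamma_w}Q^+(f)\dd v\ge\Big(\frac12-6\eta\Big)m_1-4j .
\]
Since $j\le\int_{\Gamma_w}v_1f\dd v+2\eta m_1$ and $14\eta\le1/4$, it follows that
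\[
\frac1\rho\int_{\Gamma_w}Q^+(f)\dd v+4\int_{\Gamma_w}v_1f\dd v\ge\frac{m_1}4 .
\]
On $\Gamma_w$ we have $|v|\ge\eta w$, so
\[
\frac1\rho\int_\Gamma|v|^{1/2}Q^+(f)\dd v+4J\ge\frac14(\eta w)^{1/2}m_1 .
\]
This cancels the last term of \eqref{loss} and proves the claim. Thus $J(y)\ge ce^{-C(y-y_1)}$. We conclude with the Cauchy--Schwarz inequality $J^2\le m_2\int_\Gamma v_1f\dd v$.
\end{proof}

\subsection{Upper bound on the density}

We must still exclude a dense population of almost immobile grains. Fast grains knock these out, and in a steady state they have to be replaced by grains that slow down. By \eqref{split}, only collisions between comparable speeds can do this on balance. A finite mass cannot sustain such collisions over an arbitrarily long range of speeds. The next lemma makes this precise.

\begin{lemma}[No collapse]\label{dens}
Let $A\ge1$, and let $f$ solve \eqref{ME} on $I=[y_1,y_2]$ with
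\[
|I|\le A,\qquad\In_I(1)\le A,\qquad\sup_Im_2\le A,\qquad\inf_I\int_{|v|\ge1/A}|v|f\dd v\ge\frac1A .
\]
Then $\sup_I\rho$ is bounded by a constant depending only on $A$.
\end{lemma}

\begin{proof}
\emph{Step 1: a test function.} With $p$ as in \eqref{split}, define
\[
\psi(r):=\begin{cases}r^p,&r\le1,\\2-1/r,&r\ge1,\end{cases}\qquad\chi:=2-\psi,\qquad W(r):=\min\{r^{p+1},1\}.
\]
Then $\psi$ is increasing, $\psi(r)/r^p$ is nonincreasing, and $\min\{1,1/r\}\le\chi(r)\le2/r$. Regarding $\psi$ as a function of $|v|$, we claim that for some absolute constants $c,C,\eps>0$,
\begin{equation}\label{key}
|u|\,\Delta\psi\ge c\big(W(b)+b\,\one_{a\le1\le b}\big)-C\,W(b)\one_{a>\eps b}.
\end{equation}

Since $\Delta\psi=-\Delta\chi$, Lemma~\ref{one}{\it (1)} gives an absolute $C_2\ge1$ such that
\begin{equation}\label{chi}
|u|\Delta\psi\ge|u|\chi(a)-C_2 .
\end{equation}
Also $|u|\Delta\psi\ge-4b^{p+1}$. Hence $|u|\Delta\psi\ge-CW(b)$ for all pairs. When $a>\eps b$ we have $b\one_{a\le1\le b}\le W(b)/\eps$, and \eqref{key} follows in this case.

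Now set $b_0=4C_2$ and $\eps=\eps_0/b_0$, and let $a\le\eps b$. Then $|u|\ge b/2$. If $b\ge b_0$, then $\min\{b,b/a\}\ge4C_2$, so \eqref{chi} gives $|u|\Delta\psi\ge\frac14\min\{b,b/a\}$. This implies \eqref{key}. If $b\le b_0$, we use \eqref{split} together with
\[
\psi(r)\ge\min\{r/b,1\}^p\,\psi(b),\qquad\psi(a)\le(\eps b)^p\le(\eps b_0)^p\psi(b)\le\tfrac12c_0\psi(b).
\]
We obtain $|u|\Delta\psi\ge\frac14c_0\,b\,\psi(b)$, which again implies \eqref{key}.

\smallskip
\emph{Step 2: the balance at speed $s$.} Let $\mu$ be the distribution of speeds in $I$,
\[
\mu(D):=\int_I\frac1\rho\int_{|v|\in D}f\dd v\dd y,\qquad\mu([0,\infty))=|I|\le A .
\]
For $0<s\le1/A$ put $W_s(r)=W(r/s)$ and $B_s=\sup_I\int W_sf\dd v<\infty$. Test \eqref{ME} with $\phi=-s^{-1}\chi(|v|/s)$. This function is negative and $|v_1\phi|\le2$, so
\[
\Big[\int v_1\phi f\dd v\Big]_{y_1}^{y_2}\le2\In_I(1)\le2A .
\]
Apply \eqref{weak} and \eqref{key}, with all velocities divided by $s$. By the last hypothesis, the term $(b/s)\one_{a\le s\le b}$ integrates to at least $\mu([0,s])/(As)$. The term $W_s(b)$ integrates to at least $\int_I\int W_sf$, which controls $B_s$ by \eqref{sup}. Hence, with an absolute $C_3$,
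\[
B_s+\frac{\mu([0,s])}{As}\le C_3(A+\mathcal R),\qquad
\mathcal R:=\int_I\frac1\rho\iint W_s(b)\one_{a>\eps b}\,ff_*\dd v\dd v_*\dd y .
\]

Let $0\le s_1<s_2\le1$, and split $\mathcal R$ according to the value of $a$. The pairs with $s_1<a\le s_2$ contribute at most $2\mu((s_1,s_2])B_s$. If $a>s_2$, then $W_s(b)\le b^2s_2^{-2}$. If $a\le s_1$, then $b\le s_1/\eps$ and $W_s(b)\le b^2(s_1/\eps)^{p-1}s^{-p-1}$. Moreover $\int_I\rho^{-1}\iint b^2ff_*\le2A^2$. With $\eta_0:=1/(4C_3)$ we conclude that
\begin{equation}\label{gap}
\mu((s_1,s_2])\le\eta_0\quad\Longrightarrow\quad
B_s+\frac{\mu([0,s])}s\le C_A\left(s_2^{-2}+s_1^{p-1}s^{-p-1}\right),
\end{equation}
where $C_A$ depends only on $A$.

\smallskip
\emph{Step 3: a range of speeds with little mass.} Define
\[
r_0:=\min\Big\{\frac1{2A},\frac{\eta_0}{4C_A}\Big\},\qquad r_{n+1}:=r_n^{3(p+1)/(p-1)} .
\]
The intervals $(r_{n+1},r_n]$ are disjoint, so $\mu((r_{n+1},r_n])\le\eta_0/2$ for some $n\le2A/\eta_0$. Using \eqref{gap} with $s_1=r_{n+1}$, $s_2=r_n$ and $s=r_n^3$, we get
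\[
\mu([0,r_n^3])\le C_Ar_n^3(r_n^{-2}+1)\le2C_Ar_n\le\eta_0/2 .
\]
Since $r_{n+1}\le r_n^3$, this gives $\mu([0,r_n])\le\eta_0$. We may therefore use \eqref{gap} again, now with $s_1=0$ and $s_2=r_n$. It yields $B_s\le C_Ar_n^{-2}$ for every $s\le1/A$. Letting $s\to0$, we obtain $\sup_I\rho\le C_Ar_n^{-2}$, and $r_n$ is bounded below in terms of $A$.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{point}
A normalized NESS satisfies, everywhere on $[0,N]$,
\[
4j^2\le\rho\le Cj^2,\qquad|j'|\le Cj,\qquad ce^{-Cd}\le j\le Ce^{Cd}.
\]
\end{lemma}

\begin{proof}
Given $y$, take $I=[y_1,y_2]$ from Lemma~\ref{energy}. Lemma~\ref{flux} and its mirror statement give $j(y_1)\le Cj(y)$ and $j(y_2)\le Cj(y_1)$. Rescale by \eqref{scale} so that $j(y_1)=1$. By Lemmas~\ref{energy} and~\ref{flux}, the hypotheses of Lemma~\ref{dens} then hold with $A$ depending only on $T_0$ and $T_1$. Undoing the scaling, we find $\rho(y)\le Cj(y_1)^2\le Cj(y)^2$.

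Next, the gain and loss terms each have integral at most $2\rho m_1$. Hence $|j'|\le2m_1\le2\sqrt{\rho m_2}\le Cj$. The last bound follows from Lemma~\ref{wall}.
\end{proof}

\section{The fixed point argument}\label{sec:fix}

\subsection{Setting of the argument}

Fix $N$; in this section constants may depend on it. We deform the mass $\ell$ from $0$ to $N$, working in the variable $z=y/\ell\in[0,1]$. Let $Y$ be the space of functions in $L^1(e^{|v|}\dd v)\cap L^{6/5}(\R^3)$ that are even in $(v_2,v_3)$. Let $X=C([0,1];Y)$, and let $X_+$ be its nonnegative cone. The function
\[
\kappa(g):=\inf_{z,v}\frac{\nu_g(z,v)}{1+|v|}
\]
is continuous on $X_+$, and letting $|v|\to\infty$ shows that $\rho_g\ge\kappa(g)$. For $R>1$ define the relatively open set
\[
U:=\{g\in X_+:\ \|g\|_X<R,\ \kappa(g)>1/R\}.
\]
For $\ell\in[0,N]$ and $g\in\overline U$, let $f=\Psi_\ell[g]$ solve
\begin{equation}\label{lin}
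\begin{cases}
\displaystyle v_1\partial_zf+\ell\,\frac{\nu_g}{\rho_g}f=\ell\,\frac{Q^+(g)}{\rho_g},\\[3mm]
f(0,v)=M_0(v)\ \ (v_1>0),\qquad\displaystyle f(1,v)=M_1(v)\int_{w_1>0}w_1f(1,w)\dd w\ \ (v_1<0).
\end{cases}
\end{equation}
Duhamel's formula determines $f\ge0$, first for $v_1>0$ and then for $v_1<0$, and $f$ is even in $(v_2,v_3)$.

Suppose that $\kappa(g)\ge1/A$ and $\sup_z\int(1+|v|)g\dd v\le A$. Then the flux at $z=1$ is bounded, and $\nu_g/\rho_g\ge A^{-2}(1+|v|)$. Using $e^{-t}\le t^{-3/4}$ as before, we get
\begin{equation}\label{duh}
f(z,v)\le C_A(M_0+M_1)(v)+C_A\int_0^1\frac{Q^+(g)(z',v)}{|z-z'|^{3/4}|v_1|^{1/4}(1+|v|)^{3/4}}\dd z',
\end{equation}
uniformly in $\ell\in[0,N]$.

\subsection{The compactness estimate}

The smoothing property of the gain term goes back to Lions \cite{Li}; for the inelastic operator see \cite{MM}. We prove the version that we need, using Carleman's representation and the Fourier argument of Bouchut and Desvillettes \cite{BD}.

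\begin{lemma}\label{gain}
For nonnegative $g\in Y$,
\begin{align}
\big\|e^{|v|}|v_1|^{-1/4}Q^+(g)\big\|_1&\le C\big\|e^{|v|}g\big\|_1^2,\label{g1}\\
\big\||v_1|^{-1/4}Q^+(g)\big\|_{3/2}&\le C\|(1+|v|)g\|_1^{4/3}\,\|g\|_{6/5}^{2/3}.\label{g2}
\end{align}
Moreover $Q^+$ maps bounded sets of such functions to relatively compact subsets of $L^1(\R^3)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{one}{\it (2)}, $|u|\av{e^{|v'|}}\le Ce^{\sqrt E}$. By Lemma~\ref{one}{\it (1)}, $|u|\av{|v_1'|^{-1/4}\one_{|v_1'|<1}}\le C$. Since $|v'|\le\sqrt E\le|v|+|v_*|$, this proves \eqref{g1}.

In terms of the impact direction $n\in\mathbb S^2$, we have $v'=v-\beta(u\cdot n)n$, with rate $|u\cdot n|\dd n/2\pi$. Let $\mathsf Rg(n,t)$ be the integral of $g$ over the plane $\{v_*\cdot n=t\}$. Then $Q^+(g)=\int g(v)\,G_v\dd v$, where
\[
G_v(v+rn)=\frac{\mathsf Rg(n,v\cdot n+r/\beta)}{\pi\beta^2r},\qquad r>0 .
\]
By Plancherel's theorem in $t$ and the Sobolev inequality,
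\[
\|G_v\|_2^2\le C\iint|\mathsf Rg(n,t)|^2\dd t\dd n=C\int\frac{|\hat g(\xi)|^2}{|\xi|^2}\dd\xi\le C\|g\|_{6/5}^2 .
\]
Hence $\|Q^+(g)\|_2\le C\|g\|_1\|g\|_{6/5}$. Lemma~\ref{one}{\it (1)} also gives $\int|v_1|^{-3/4}Q^+(g)\le C\|(1+|v|)g\|_1^2$. Now \eqref{g2} follows from
\[
\int|v_1|^{-3/8}Q^+(g)^{3/2}\dd v\le\Big(\int|v_1|^{-3/4}Q^+(g)\dd v\Big)^{1/2}\|Q^+(g)\|_2 .
\]

For the last statement let $g_n=g\one_{g\le n,\,|v|\le n}$. Uniformly on bounded sets of $Y$, we have $\|(1+|v|)(g-g_n)\|_1\to0$, and so $\|Q^+(g)-Q^+(g_n)\|_1\to0$. The function $Q^+(g_n)$ is supported in $\{|v|\le2n\}$. With $F_u(v)=g_n(v)g_n(v-u)$, its Fourier transform is
\[
\frac2{\beta|\xi|}\int\sin\Big(\frac{\beta|\xi||u|}2\Big)e^{i\beta\xi\cdot u/2}\,\widehat{F_u}(\xi)\dd u .
\]
Thus $\|\nabla Q^+(g_n)\|_2\le4\int\|F_u\|_2\dd u\le C_n$, and Rellich's theorem applies.
\end{proof}

\begin{lemma}\label{compact}
The map $\Psi:[0,N]\times\overline U\to X_+$ is continuous and has relatively compact range.
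\end{lemma}

\begin{proof}
By \eqref{duh}, \eqref{g1} and \eqref{g2}, the functions $f=\Psi_\ell[g]$ are bounded, uniformly in $z$, $\ell$ and $g$, in
\[
L^1\big((1+|v|)^{3/4}e^{|v|}\dd v\big)\cap L^{3/2}(\R^3).
\]
On bounded subsets of this space, convergence in $Y$ is equivalent to convergence in $L^1(\Omega_n)$ for every $n$, where $\Omega_n=\{|v_1|>1/n,\ |v|<n\}$. It is therefore enough to work in $C([0,1];L^1(\Omega_n))$.

By \eqref{lin}, $f$ is uniformly Lipschitz in $z$ with values in $L^1(\Omega_n)$. The function $\nu_g/\rho_g$ is $1$-Lipschitz in $v$, so the kernels in Duhamel's formula are uniformly bounded and uniformly Lipschitz in $v$ on $\Omega_{2n}$. By Lemma~\ref{gain}, the sources have a common modulus of continuity in $L^1$ under translations of $v$. The same then holds for $f(z,\cdot)$ on $\Omega_n$. The theorems of Kolmogorov--Riesz and Arzel\`a--Ascoli give the compactness.

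If $g_m\to g$ in $X$, then $\nu_{g_m}/\rho_{g_m}$ converges locally uniformly and $Q^+(g_m)/\rho_{g_m}$ converges in $C([0,1];L^1)$. Continuity in $(\ell,g)$ follows from Duhamel's formula: first for $v_1>0$, hence for the flux at $z=1$, and then for $v_1<0$.
\end{proof}

\subsection{Bounds on the fixed points}

\begin{lemma}\label{apriori}
There are $A,\tau>0$, independent of $R$ and of $\ell\in(0,N]$, such that every fixed point $f\in\overline U$ of $\Psi_\ell$ is a multiple of a normalized NESS of mass $\ell$, and
\[
\kappa(f)\ge\frac1A,\qquad\|f\|_X\le A,\qquad\sup_z\int e^{\tau|v|^2}f\dd v\le A .
\]
\end{lemma}

\begin{proof}
In the variable $y=\ell z$, a fixed point solves $v_1\partial_yf=Q(f)/\rho$. Its mass flux is constant and vanishes at $y=\ell$. The flux arriving at $y=0$ is therefore $1$, and \eqref{BC} holds at both walls. The problem is homogeneous of degree one, so $f$ is a multiple of a normalized NESS. By Lemma~\ref{wall} the factor lies in $[c,C]$. Lemmas~\ref{energy} and~\ref{point} and \eqref{nu} now give
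\[
\kappa(f)\ge1/A_0,\qquad\rho+m_1+m_2\le A_0,
\]
with $A_0$ independent of $R$ and $\ell$. So \eqref{duh} holds with $g=f$ and a constant independent of $R$.

Let $L=\sup_z\|f\|_{6/5}<\infty$. By \eqref{duh} and \eqref{g2}, $L\le\sup_z(\|f\|_1+\|f\|_{3/2})\le C+CL^{2/3}$. Hence $L\le C$.

For the Gaussian moment we use a continuity argument, in the spirit of \cite{ACGM}. Let $0\le\tau\le1/(4\max T_i)$ and $n\ge1$, and put
\[
h(v):=e^{\tau\min\{|v|^2,n\}},\qquad Z_k:=\sup_z\int|v|^khf\dd v<\infty,\qquad Z(\tau):=\sup_z\int(1+|v|^2)hf\dd v .
\]
By \eqref{diss}, $h(v')\le h(v)h(v_*)$. For even $k\ge4$, Lemma~\ref{one} gives
\[
|u|\av{|v'|^{k-3/4}|v_1'|^{-1/4}}\le|u|\av{|v_1'|^{-1/2}}^{1/2}\av{|v'|^{2k-3/2}}^{1/2}\le Ck^{-1/2}E^{k/2},
\]
with $C$ independent of $k$. Also $E^{k/2}\le|v|^k+|v_*|^k+C_k(|v|^{k-2}|v_*|^2+|v|^2|v_*|^{k-2})$. From \eqref{duh} we deduce
\[
Z_k\le C_k+Ck^{-1/2}Z_0Z_k+C_kZ_2Z_{k-2}.
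\]
Fix $k$ so that $2A_0Ck^{-1/2}\le1/2$, and suppose that $Z(\tau)\le2A_0$. Since $Z_{k-2}\le Z_0^{2/k}Z_k^{1-2/k}$, we obtain $Z_k\le C$. Hence $Z_2+Z_4\le C_4$, with $C_4$ independent of $n$ and $\tau$. As $h\le1+\tau|v|^2h$, it follows that $Z(\tau)\le A_0+C_4\tau$.

The function $Z$ is continuous and $Z(0)\le A_0$. Therefore $Z(\tau)\le2A_0$ for all admissible $\tau\le A_0/(2C_4)$. Letting $n\to\infty$ gives the Gaussian moment, and with it the bound in $L^1(e^{|v|}\dd v)$.
\end{proof}

\subsection{Proof of the main Theorem~\ref{main}}

We use the Leray--Schauder principle in the following form, which is a consequence of the properties of the fixed point index \cite[\S11]{Am}. Let $U$ be a bounded, relatively open subset of a closed convex set $X_+$ in a Banach space. Let $\Psi:[0,N]\times\overline U\to X_+$ be continuous with relatively compact range. If $\Psi_0$ is constant with value in $U$, and no $\Psi_\ell$ has a fixed point in $\overline U\setminus U$, then $\Psi_N$ has a fixed point in $U$.

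Here $\Psi_0$ is the constant $M_0\one_{v_1>0}+M_1\one_{v_1<0}$. Choose $R$ larger than the constant $A$ of Lemma~\ref{apriori}, and so large that this function lies in $U$. By Lemmas~\ref{compact} and~\ref{apriori}, the principle applies. The fixed point of $\Psi_N$ is a multiple of a normalized NESS on $[0,N]$ with a bounded Gaussian moment. Formula \eqref{back} turns it into a NESS of mass $N$ on $[0,1]$. \qed

\section{Cooling and clustering of the NESS}\label{sec:cool}

\subsection{Decay of the temperature}

So far we have used only the sign of the energy loss. We now use its size.

\begin{proof}[Proof of Theorem~\ref{bounds}]
The pressure is constant by Lemma~\ref{press}. For the normalized NESS, \eqref{eos} reads $1\le m_2\le3C$, which is Lemma~\ref{energy}. By Lemma~\ref{point}, $\rho$ is comparable to $j^2$ and $\log j$ is Lipschitz in $y$. This proves \eqref{harnack}. The same lemma gives $T\ge1/(3\rho)\ge ce^{-Cd}$.

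For the upper bound, let $q=\int v_1|v|^2f\dd v$ and $\delta=(1-\alpha^2)/16$. By \eqref{weak}, \eqref{diss} and Jensen's inequality,
\[
q'=-\frac{2\delta}\rho\iint|u|^3ff_*\dd v\dd v_*\le-2\delta\,m_3 .
\]
Since $|q|\le m_3$, we have $(e^{\delta d}q)'\le-\delta e^{\delta d}m_3$ almost everywhere. With Lemma~\ref{wall} this gives
\[
\delta\int_0^Ne^{\delta d}m_3\dd y\le q(0)-q(N)\le C .
\]
By \eqref{local}, $m_3\le C\delta^{-1}e^{-\delta d}$ pointwise. Finally $m_2^3\le\rho\,m_3^2$ by H\"older's inequality, and $m_2\ge1$. Hence $3T=m_2/\rho\le m_3^2\le C\delta^{-2}e^{-2\delta d}$.
\end{proof}

\subsection{Formation of the cluster}

\begin{proof}[Proof of Theorem~\ref{cluster}]
Constants may now depend on $\alpha$. By Theorem~\ref{bounds}, the normalized density satisfies
\begin{equation}\label{inv}
ce^{-Cd(y)}\le\frac1{\rho(y)}\le Ce^{-2\delta d(y)} .
\end{equation}
For $N\ge1$, the integrals of $1/\rho$ over $[0,N/2]$ and over $[N/2,N]$ therefore both lie in $[c,C]$. By \eqref{back}, this proves {\it (1)} and $c\le x_*\le1-c$.

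The original density is $P\rho$, so \eqref{inv} also gives the bounds on its value at $x_*$ and on its maximum. Next,
\[
|x-x_*|=\frac1P\left|\int_y^{N/2}\frac{\dd y'}\rho\right|\le Ce^{-2\delta d(y)} .
\]
Thus $|x-x_*|>r$ implies $d\le C\log(2/r)$. The points of depth at most $D$ carry mass at most $2D$, and {\it (2)} follows.

For {\it (3)}, apply Lemma~\ref{flux} from the wall that is nearer in the variable $y$. With Lemma~\ref{wall} it gives $\int_{|v|\ge c}|v_1|f\dd v\ge ce^{-Cd}$. The normalized pressure is $1$, so the Cauchy--Schwarz inequality and \eqref{inv} yield
\[
\frac1\rho\int_{|v|\ge c}f\dd v\ge\frac1\rho\Big(\int_{|v|\ge c}|v_1|f\dd v\Big)^2\ge ce^{-Cd}.
\]
By \eqref{haff}, $e^{-d}\ge cT^{1/(2\delta)}$. This proves {\it (3)} with $\gamma=C/(2\delta)$.
\end{proof}

\end{document}
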